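\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
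\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Ambi}{\mathrm{Ambi}}
\newcommand{\DCat}{\mathrm{DCat}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Sq}{\mathrm{Sq}}
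\newcommand{\op}{\mathrm{op}}
\newcommand{\vop}{v\text{-}\mathrm{op}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\ing}{\mathrm{in}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\bfCat}{\mathbf{Cat}}
\newcommand{\bbCat}{\mathbb{C}\mathrm{at}}
\newcommand{\bbFact}{\mathbb{F}\mathrm{act}}
\newcommand{\bbPFact}{\mathbb{P}\mathrm{Fact}}
\newcommand{\bbAmbi}{\mathbb{A}\mathrm{mbi}}
\newcommand{\bbFun}{\mathbb{F}\mathrm{un}}
\newcommand{\bbLax}{\mathbb{L}\mathrm{ax}}

\title[Un/straightening of Arbitrary Functors]{Factorization Systems on $\infty$-Categories: Un/straightening of Arbitrary Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Gei\ss's un/straightening equivalence for factorization systems on $\infty$-categories in two directions. Firstly, we remove the fibration hypothesis. For an arbitrary functor, we determine which factorization systems on the base and the fibers glue to one on the total category, and we show that every functor preserving factorization systems straightens to a unital lax double functor with values in profunctors. Secondly, we promote the equivalence from spaces to double $\infty$-categories. The form of this enhancement predicted by Gei\ss{} holds only over $\infty$-groupoids; we prove a corrected form over every base.
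\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A factorization system on an $\infty$-category $\cC$ is a pair of wide subcategories $\cC_{\eg}$ and $\cC_{\ing}$, whose morphisms are called \textit{egressive} ($\twoheadrightarrow$) and \textit{ingressive} ($\rightarrowtail$), such that the space of ways to write any given morphism as a composite $\bullet\twoheadrightarrow\bullet\rightarrowtail\bullet$ is contractible. We write $\cC^{\dagger}$ for such a datum. Together with the functors preserving both classes, these form an $\infty$-category $\Fact$.

Fix $\cC^{\dagger}$ and a functor $p\colon\E\rightarrow\cC$. One would like to describe the factorization systems on $\E$ that are compatible with $p$ by their restrictions to the fibers $\E_c$. Gei\ss{} \cite[Theorem 4.7]{Geiss} did so under the assumption that $p$ has cocartesian lifts of egressive and cartesian lifts of ingressive morphisms, and called the resulting morphisms of $\Fact$ \textit{ambifibrations}. (For weak factorization systems on bifibrations of ordinary categories, see \cite{Stanculescu}, \cite{HarpazPrasma}, \cite{CagneMellies}.) Building on the work of Juran \cite{Juran}, who constructed an embedding $\iota$ of $\Fact$ into double $\infty$-categories, he deduced the un/straightening equivalence
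\begin{equation}\label{GeissEquivalence}
\Ambi(\cC^{\dagger})^{\simeq}\simeq\Map_{\DCat}(\iota(\cC^{\dagger})^{\vop},\bbFact).
\end{equation}
Here, the objects of $\bbFact$ are those of $\Fact$, its horizontal resp.\ vertical morphisms are functors preserving egressive resp.\ ingressive morphisms, and its squares are natural transformations.

This equivalence has two limitations. It leaves out many morphisms of $\Fact$: for instance, the structure map of an $\infty$-operad preserves inert and active morphisms, but rarely has cartesian lifts of the latter. Moreover, it only sees the invertible maps between ambifibrations. In this paper, we remove both limitations.

A general functor $p$ has no transport functors. Each morphism $\gamma\colon c\rightarrow d$ of the base does, however, determine a profunctor $\E_{\gamma}\colon\E_c^{\op}\times\E_d\rightarrow\An$, whose elements are the morphisms of $\E$ over $\gamma$. We use the following notion, which is a relative of the generic factorizations of Diers and Weber (\cite{Diers}, \cite{Weber}).

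\begin{introdefinition}[Definition \ref{EgressiveDefn}]
Let $\A^{\dagger},\B^{\dagger}\in\Fact$ and let $P\colon\A^{\op}\times\B\rightarrow\An$ be a profunctor. An element of $P$ is \textit{egressive} if it is left orthogonal to the ingressive morphisms of $\B$. The profunctor $P$ is \textit{egressive} if each of its elements is an egressive element followed by an ingressive morphism of $\B$, and egressive elements are stable under precomposition with egressive morphisms of $\A$. \textit{Ingressive} elements and profunctors are defined dually.
\end{introdefinition}

\begin{introtheorem}[Theorem \ref{Classification}]\label{ClassificationIntro}
Let $\cC^{\dagger}\in\Fact$ and let $p\colon\E\rightarrow\cC$ be any functor. Restriction to the fibers is a bijection from the set of factorization systems on $\E$ for which $p$ lies in $\Fact$ to the set of families $(\E_c^{\dagger})_{c\in\cC}$ such that:
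\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item The profunctor $\E_{\gamma}$ is egressive resp.\ ingressive whenever $\gamma$ is.
\item Egressive elements over egressive morphisms are closed under composition, and so are ingressive elements over ingressive morphisms.
\item For all $g\colon c\twoheadrightarrow d$ and $f\colon d\rightarrowtail e$, composition $\E_g\otimes_{\E_d}\E_f\rightarrow\E_{fg}$ is an equivalence.
\end{enumerate}
\end{introtheorem}

None of the three conditions can be omitted. In Gei\ss's situation, (F2) and (F3) are automatic and (F1) is his condition on the transport functors.

Egressive and ingressive profunctors turn out to be the horizontal and vertical morphisms of a double Segal object $\bbPFact$ in $\infty$-categories. It contains $\bbFact^{\vop}$ as the part on the (co)representable profunctors, and it classifies all morphisms of $\Fact$.

\begin{introtheorem}[Un/Straightening for Arbitrary Functors, Theorem \ref{UnStraightening}]\label{UnStraighteningIntro}
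For $\cC^{\dagger}\in\Fact$, there is a natural equivalence of $\infty$-categories
\begin{equation*}
\Fact_{/\cC^{\dagger}}\simeq\Lax(\iota(\cC^{\dagger}),\bbPFact),
\end{equation*}
where the right-hand side consists of the unital lax double functors. The straightening of $p\colon\E^{\dagger}\rightarrow\cC^{\dagger}$ is a strong double functor if and only if $p_{\eg}\colon\E_{\eg}\rightarrow\cC_{\eg}$ and $p_{\ing}\colon\E_{\ing}\rightarrow\cC_{\ing}$ are exponentiable.
\end{introtheorem}

We call $p$ \textit{flat} in the latter case. No strictly larger class that is stable under base-change is classified by a double Segal space (Corollary \ref{Maximality}). On the space of ambifibrations, Theorem \ref{UnStraighteningIntro} restricts to \eqref{GeissEquivalence}. In fact, we prove it with an arbitrary double $\infty$-category in place of $\iota(\cC^{\dagger})$.

The statement is modeled on two results about plain functors. Ayala and Francis \cite{AyalaFrancis} classified the exponentiable ones by a Segal space of correspondences, and Blom \cite{Blom} straightened all functors to unital lax functors, extending a theorem of B\'enabou (see \cite{Street}, and \cite{Heine} for another proof). We use the first of these results. The second does not enter the proof, in which we construct the two equivalences directly as a pair of adjoint functors.

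Our last result concerns the prediction of \cite[Remark 5.20]{Geiss} that \eqref{GeissEquivalence} underlies an equivalence of double $\infty$-categories. Let $\bbFact_{/\cC^{\dagger}}$ have the objects of $\Fact_{/\cC^{\dagger}}$, as horizontal resp.\ vertical morphisms the functors over $\cC$ preserving egressive resp.\ ingressive morphisms, and as squares the natural transformations over $\cC$. There are two natural sub-double $\infty$-categories on the ambifibrations. In $\bbAmbi(\cC^{\dagger})$, the horizontal morphisms must preserve cocartesian lifts of egressive morphisms and the vertical ones must preserve cartesian lifts of ingressive morphisms. In $\bbAmbi^{\str}(\cC^{\dagger})$, which is the one proposed in \cite{Geiss}, both kinds of morphisms must preserve both kinds of lifts.

\begin{introtheorem}[Theorems \ref{DoubleUnStraightening} and \ref{Counterexample}]\label{DoubleIntro}
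For $\cC^{\dagger}\in\Fact$, there is a natural equivalence of double $\infty$-categories $\bbFact_{/\cC^{\dagger}}\simeq\bbLax(\iota(\cC^{\dagger}),\bbPFact)$, whose target consists of the unital lax double functors and their (co)representable transformations. It restricts to an equivalence
\begin{equation*}
\bbAmbi(\cC^{\dagger})\simeq\bbFun(\iota(\cC^{\dagger})^{\vop},\bbFact)
\end{equation*}
with the internal Hom of double $\infty$-categories. On the other hand, $\bbAmbi^{\str}(\cC^{\dagger})$ is equivalent to this internal Hom, even abstractly, if and only if $\cC$ is an $\infty$-groupoid.
\end{introtheorem}

\subsection*{Outline}
Section \ref{Background} collects the results we quote. In Section \ref{ConstructionSection}, we study egressive profunctors and prove Theorem \ref{ClassificationIntro}. In Section \ref{FlatSection}, we show that they compose and construct $\bbPFact$. Section \ref{UnStraighteningSection} contains the proof of Theorem \ref{UnStraighteningIntro} and Section \ref{DoubleSection} that of Theorem \ref{DoubleIntro}.

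\subsection*{Conventions}
\begin{itemize}
\item From now on, we omit the prefix `$\infty$-'. Spaces are called \textit{anima} and form the category $\An$. The realization of a category $\K$ is $|\K|$ and its core is $\K^{\simeq}$.
\item Bases and total categories are small, whereas the classifying objects are large.
\item Post- resp.\ precomposition with a morphism $u$ is written $u_{\circ}$ resp.\ $u^{\circ}$. Cocartesian resp.\ cartesian transport is written $g_{\#}$ resp.\ $f^{\ast}$.
\item In $\cC^{\sharp}$ every morphism is egressive and in $\cC^{\flat}$ every morphism is ingressive.
\item Passing to opposite categories exchanges egressive and ingressive morphisms. This is what `dually' refers to.
\end{itemize}

\section{Factorization Systems, Double Categories and Profunctors}\label{Background}

In this section, we fix notation and state the results from the literature on which we rely.

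\begin{recollection}\label{Basics}
We use the following facts about factorization systems.
\begin{enumerate}[label=(\arabic*)]
\item A morphism is egressive if and only if it is left orthogonal to all ingressive morphisms. If $u$ is egressive, then $vu$ is egressive if and only if $v$ is. The dual statements hold, and a morphism lying in both classes is invertible \cite[Section 5.2.8]{HTT}.
\item The forgetful functor $\Fact\rightarrow\Cat$ is conservative, induces monomorphisms on mapping anima and creates limits. Its fibers are sets \cite[Propositions 2.3 and 2.5]{Geiss}.
\item Two wide subcategories $L,R\subseteq\E$ form a factorization system if and only if the composition map $\Ar(L)^{\simeq}\times_{\E^{\simeq}}\Ar(R)^{\simeq}\rightarrow\Ar(\E)^{\simeq}$ is an equivalence (see \cite[Proposition 2.15]{Juran}).
\end{enumerate}
\end{recollection}

A \textit{double Segal object} is a bisimplicial object satisfying the Segal condition in either variable. A \textit{double category} is a double Segal anima $\X$ for which all $\X_{\bullet,n}$ and $\X_{m,\bullet}$ are complete. These form a full subcategory $\DCat\subseteq\PSh(\Delta^{\times2})$. The first variable is the horizontal one, and $(-)^{\vop}$ reverses the second. We write $[m,n]$ for an object of $\Delta^{\times2}$, for the presheaf it represents, and for $[m]^{\sharp}\times[n]^{\flat}\in\Fact$. The \textit{corner inclusion} is the inclusion $[0,1]\sqcup_{[0,0]}[1,0]\hookrightarrow[1,1]$ of the left and bottom edges of the square.

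\begin{theorem}[{\cite[Theorem A]{Juran}}]\label{JuranEmbedding}
The functor $\iota\colon\Fact\rightarrow\DCat$ given by $\iota(\cC^{\dagger})_{m,n}=\Map_{\Fact}([m,n],\cC^{\dagger})$ is fully faithful. Its essential image consists of the double categories that are local for the corner inclusion.\qed
\end{theorem}

Note that $\iota$ preserves limits and sends $[m,n]$ to the representable presheaf of the same name.

\begin{notation}
For a $2$-category $\mathbf{K}$, the double category $\Sq(\mathbf{K})$ is given by $\Sq(\mathbf{K})_{m,n}=\Map([n]\boxtimes[m],\mathbf{K})$, where $\boxtimes$ is the Gray tensor product. Put $\bbCat=\Sq(\bfCat)$. A bisimplex of $\bbFact$ is a bisimplex of $\bbCat$ with a factorization system on each vertex, such that the horizontal edges preserve egressive morphisms and the vertical edges preserve ingressive morphisms. This is a double category \cite[Proposition 5.4]{Geiss}.
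\end{notation}

An \textit{ambifibration} is a morphism of $\Fact$ that has egressive cocartesian lifts of egressive morphisms and ingressive cartesian lifts of ingressive morphisms.

\begin{theorem}[{\cite[Corollary 4.4, Theorem 5.10]{Geiss}}]\label{GeissTheorem}
A morphism $p$ of $\Fact$ is an ambifibration if and only if $p_{\eg}$ is a cocartesian and $p_{\ing}$ a cartesian fibration. The anima $\Ambi(\cC^{\dagger})^{\simeq}$ of ambifibrations over $\cC^{\dagger}$ is naturally equivalent to $\Map_{\DCat}(\iota(\cC^{\dagger})^{\vop},\bbFact)$.\qed
\end{theorem}

\begin{theorem}[{\cite[Theorems D and E]{HHLN}}]\label{GrayStraightening}
For categories $A$ and $B$, the category $\Fun(A\boxtimes B,\bfCat)$ of functors and strong natural transformations is naturally equivalent to the following subcategory of $\Cat_{/A^{\op}\times B}$. Its objects are the functors with cartesian lifts over $A^{\op}\times B^{\simeq}$ and cocartesian lifts over $A^{\simeq}\times B$, and its morphisms are the functors preserving these lifts. If $A$ or $B$ is a point, this is the usual un/straightening.\qed
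\end{theorem}

We now turn to profunctors. For $F\colon\B\rightarrow\An$ and $G\colon\B^{\op}\rightarrow\An$, let $\El(F)\rightarrow\B$ and $\El(G)\rightarrow\B$ be the associated left and right fibration. The category $\K(F,G)\coloneqq\El(F)\times_{\B}\El(G)$ consists of the triples $(b,u,v)$ with $u\in F(b)$ and $v\in G(b)$. Its realization is the coend
\begin{equation*}
F\otimes_{\B}G\coloneqq|\K(F,G)|\simeq\colim_{(b,u)\in\El(F)^{\op}}G(b).
\end{equation*}
A \textit{profunctor} from $\A$ to $\B$ is a functor $P\colon\A^{\op}\times\B\rightarrow\An$. We write the action of morphisms on its elements as composition. It is \textit{corepresentable} if all $P(a,-)$ are corepresentable and \textit{representable} if all $P(-,b)$ are representable. Tensor products are written in diagrammatic order, so $(P\otimes Q)(a,c)=P(a,-)\otimes_{\B}Q(-,c)$.

\begin{notation}
Let $p\colon\E\rightarrow\cC$ be a functor. For $\gamma\colon c\rightarrow d$, let $\E_{\gamma}$ be the profunctor from $\E_c$ to $\E_d$ given by $\E_{\gamma}(x,y)=\Map_{\E}(x,y)\times_{\Map_{\cC}(c,d)}\{\gamma\}$. If $\gamma^{\prime}\colon d\rightarrow e$ is another morphism, composition in $\E$ induces a map
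\begin{equation*}
\mu_{\gamma,\gamma^{\prime}}\colon\E_{\gamma}\otimes\E_{\gamma^{\prime}}\rightarrow\E_{\gamma^{\prime}\gamma}.
\end{equation*}
Its fiber over $h\colon x\rightarrow z$ is the realization of the category $\K(h)$ of factorizations $x\rightarrow y\rightarrow z$ of $h$ lying over $(\gamma,\gamma^{\prime})$. We say that $p$ is \textit{exponentiable at $(\gamma,\gamma^{\prime})$} if $\mu_{\gamma,\gamma^{\prime}}$ is an equivalence, and \textit{exponentiable} if this holds for all composable pairs.
\end{notation}

\begin{remark}\label{CocartesianRemark}
If $u\colon x\rightarrow y$ corepresents $\E_{\gamma}(x,-)$, then $\mu_{\gamma,\gamma^{\prime}}(x,z)$ is the map $u^{\circ}\colon\E_{\gamma^{\prime}}(y,z)\rightarrow\E_{\gamma^{\prime}\gamma}(x,z)$. Hence $p$ has cocartesian lifts of $\gamma$ if and only if $\E_{\gamma}$ is corepresentable and $p$ is exponentiable at every pair $(\gamma,\gamma^{\prime})$. By this and its dual, every functor is exponentiable at any pair containing an equivalence.
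\end{remark}

\begin{theorem}[{\cite[Main Theorem 1 and its proof]{AyalaFrancis}}]\label{Correspondences}
Base-change along an exponentiable functor preserves colimits. In particular, an exponentiable functor to $[m]$ is the colimit of its restrictions to the vertices and edges of the spine of $[m]$. Conversely, every compatible family of categories over these vertices and edges is the restriction of an exponentiable functor to $[m]$.\qed
\end{theorem}

\section{Constructing Factorization Systems}\label{ConstructionSection}

In this section, we prove Theorem \ref{ClassificationIntro}. The main point is a formula for the tensor product of an egressive with an ingressive profunctor.

\begin{definition}\label{EgressiveDefn}
Let $\A^{\dagger},\B^{\dagger}\in\Fact$ and $F\colon\B\rightarrow\An$. An element $u\in F(b)$ is \textit{egressive} if the square
\begin{equation*}
\begin{tikzcd}
\Map_{\B}(b,w)\arrow[r,"m_{\circ}"]\arrow[d,"u^{\circ}"'] & \Map_{\B}(b,w^{\prime})\arrow[d,"u^{\circ}"]\\
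F(w)\arrow[r,"m_{\circ}"] & F(w^{\prime})
\end{tikzcd}
\end{equation*}
is cartesian for every ingressive $m\colon w\rightarrowtail w^{\prime}$. The functor $F$ is \textit{factorable} if each of its elements has the form $mu$ with $u$ egressive and $m$ ingressive. A profunctor $P$ from $\A$ to $\B$ is \textit{egressive} if
\begin{enumerate}[label=(\alph*)]
\item $P(a,-)$ is factorable for every $a\in\A$, and
\item for every egressive element $u$ of $P(a,-)$ and every $e\colon a^{\prime}\twoheadrightarrow a$, the element $ue$ of $P(a^{\prime},-)$ is egressive.
\end{enumerate}
Dually, one defines \textit{ingressive} elements of a presheaf, \textit{factorable} presheaves and \textit{ingressive} profunctors.
\end{definition}

\begin{lemma}\label{KeyLemma}
Let $\B^{\dagger}\in\Fact$, $F\colon\B\rightarrow\An$ and $G\colon\B^{\op}\rightarrow\An$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
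\item If $u\in F(b)$ is egressive, then a morphism $k\colon b\rightarrow b^{\prime}$ is egressive if and only if $ku$ is.
\item If $F$ is factorable, then the full subcategory $\K^{\eg}\subseteq\K(F,G)$ on the triples $(b,u,v)$ with $u$ egressive is coreflective. In particular, $F\otimes_{\B}G$ is the colimit of $G$ over $\El^{\eg}(F)^{\op}$, where $\El^{\eg}(F)\subseteq\El(F)$ is the full subcategory on the egressive elements.
\item If $F$ and $G$ are factorable, then the full subcategory $\K^{\eg,\ing}\subseteq\K(F,G)$ on the triples with $u$ egressive and $v$ ingressive is an anima, and $\K^{\eg,\ing}\rightarrow F\otimes_{\B}G$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), consider the transformations $\Map_{\B}(b^{\prime},-)\rightarrow\Map_{\B}(b,-)\rightarrow F$. The naturality squares of the second one at ingressive morphisms are cartesian. By pullback-pasting, $ku$ is therefore egressive if and only if $k$ is left orthogonal to all ingressive morphisms.

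For (2), write a given triple as $(b,mu^{\prime},v)$ with $u^{\prime}\in F(b^{\prime})$ egressive and $m$ ingressive. If $(b_0,u_0)$ lies in $\El^{\eg}(F)$, then taking vertical fibers in the defining square for $u_0$ shows that $m\colon(b^{\prime},u^{\prime})\rightarrow(b,mu^{\prime})$ induces an equivalence on mapping anima out of $(b_0,u_0)$. Since $\K(F,G)\rightarrow\El(F)$ is a right fibration, its lift $(b^{\prime},u^{\prime},vm)\rightarrow(b,mu^{\prime},v)$ is a coreflection into $\K^{\eg}$. The last assertion follows because adjoint functors induce equivalences on realizations.

For (3), the dual of (2) shows that the triples with $v$ ingressive form a reflective subcategory of $\K(F,G)$. The reflections have the form $e\colon(b,u,v^{\prime}e)\rightarrow(b^{\prime},eu,v^{\prime})$ with $e$ egressive. By (1), they preserve $\K^{\eg}$, so $\K^{\eg,\ing}$ is reflective in $\K^{\eg}$. Thus $|\K^{\eg,\ing}|\simeq|\K^{\eg}|\simeq F\otimes_{\B}G$. Finally, by (1) and its dual, a morphism of $\K^{\eg,\ing}$ lies over a morphism of $\B$ that is both egressive and ingressive. It is thus invertible, because $\K(F,G)\rightarrow\B$ is conservative.
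\end{proof}

\begin{example}\label{CorepresentableExample}
Let $P=\Map_{\B}(\Phi(-),-)$ for a functor $\Phi\colon\A\rightarrow\B$. Its egressive elements are the egressive morphisms $\Phi(a)\twoheadrightarrow b$. Hence (a) always holds, and $P$ is egressive if and only if $\Phi$ preserves egressive morphisms. In particular, $\Map_{\B}(-,-)$ is egressive and, dually, ingressive.
\end{example}

By a \textit{family} of factorization systems on the fibers of $p\colon\E\rightarrow\cC$, we always mean one that is invariant under transport along the equivalences of $\cC$. Whether a morphism $u$ of $\E$ is an egressive or ingressive element of $\E_{p(u)}$ then depends only on its equivalence class in $\Ar(\E)$.

\begin{theorem}\label{Classification}
Let $\cC^{\dagger}\in\Fact$ and let $p\colon\E\rightarrow\cC$ be a functor. Restriction to the fibers is a bijection from the set of factorization systems on $\E$ for which $p$ lies in $\Fact$ to the set of families $(\E_c^{\dagger})_{c\in\cC}$ such that:
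\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item The profunctor $\E_g$ is egressive for every egressive $g$, and $\E_f$ is ingressive for every ingressive $f$.
\item For composable egressive morphisms $g$ and $g^{\prime}$, the composite of egressive elements of $\E_g$ and $\E_{g^{\prime}}$ is an egressive element of $\E_{g^{\prime}g}$. The dual statement holds for ingressive morphisms.
\item The functor $p$ is exponentiable at every pair $(g,f)$ with $g$ egressive and $f$ ingressive.
\end{enumerate}
The egressive morphisms of $\E^{\dagger}$ are precisely the egressive elements of the $\E_g$ with $g$ egressive, and dually.
\end{theorem}
\begin{proof}
Given a family, let $L$ be the class of egressive elements of the $\E_g$ with $g$ egressive, and let $R$ be the dual class.

First, let $\E^{\dagger}$ be a factorization system for which $p$ lies in $\Fact$. It restricts to a family by Recollection \ref{Basics}(2), and we claim that $\E_{\eg}=L$. Let $u\colon x\twoheadrightarrow y$ be egressive with image $g\colon c\twoheadrightarrow d$, and let $m$ be an ingressive morphism of $\E_d$. The cartesian square expressing the orthogonality of $u$ and $m$ maps to the cartesian square expressing that of $g$ and $\id_d$. Its fiber over $\id_d\in\Map_{\cC}(d,d)$ is the square of Definition \ref{EgressiveDefn}, so $u\in L$.

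Now let $u$ be any morphism over an egressive $g\colon c\twoheadrightarrow d$, and factor it as $u\simeq mu^{\prime}$ in $\E^{\dagger}$. The ingressive morphism $p(m)$ is also egressive by cancellation, hence invertible. We may thus assume that $m$ lies in $\E_d$ and $u^{\prime}$ lies over $g$. Since $u^{\prime}\in L$, this shows that $\E_g(x,-)$ is factorable. If $u\in L$, then $m$ is egressive by Lemma \ref{KeyLemma}(1), hence invertible, and so $u$ is egressive. This proves the claim. Dually, $\E_{\ing}=R$. It follows that the family determines $\E^{\dagger}$. Since $\E_{\eg}$ and $\E_{\ing}$ are closed under composition, it also follows that the family satisfies (F1) and (F2).

Next, take any family satisfying (F1) and (F2). Then $L$ and $R$ are wide subcategories of $\E$. They lie over $\cC_{\eg}$ and $\cC_{\ing}$, and they restrict to the given classes on the fibers by Example \ref{CorepresentableExample}. It remains to show that they form a factorization system if and only if (F3) holds. Consider the square
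\begin{equation*}
\begin{tikzcd}
\Ar(L)^{\simeq}\times_{\E^{\simeq}}\Ar(R)^{\simeq}\arrow[r]\arrow[d] & \Ar(\E)^{\simeq}\arrow[d]\\
\Ar(\cC_{\eg})^{\simeq}\times_{\cC^{\simeq}}\Ar(\cC_{\ing})^{\simeq}\arrow[r,"\sim"] & \Ar(\cC)^{\simeq}.
\end{tikzcd}
\end{equation*}
By Recollection \ref{Basics}(3), we have to decide when the upper map is an equivalence. This can be checked after fixing a point $(g\colon c\twoheadrightarrow d,\,f\colon d\rightarrowtail e)$ of the lower row, a source $x\in\E_c$ and a target $z\in\E_e$. On these fibers, the upper map is the composite
\begin{equation*}
\K^{\eg,\ing}\longrightarrow\E_g(x,-)\otimes_{\E_d}\E_f(-,z)\xrightarrow{\ \mu_{g,f}\ }\E_{fg}(x,z).
\end{equation*}
The first map is an equivalence by (F1) and Lemma \ref{KeyLemma}(3). Hence all these composites are equivalences if and only if (F3) holds.
\end{proof}

\begin{remark}\label{OverInterval}
For pairs containing an equivalence, (F2) follows from (F1) and Lemma \ref{KeyLemma}(1), while (F3) is automatic. In particular, an object of $\Fact_{/[1]^{\sharp}}$ is the same as two objects of $\Fact$ and an egressive profunctor between them. Dually, objects of $\Fact_{/[1]^{\flat}}$ are ingressive profunctors.
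\end{remark}

\begin{example}
None of the conditions can be omitted.
\begin{enumerate}[label=(\arabic*)]
\item Over $[1]^{\sharp}$, take the fibers $\ast$ and $(\mathbb{N}^{\op})^{\flat}$ with the terminal profunctor between them. It has no egressive elements, so (F2) and (F3) hold while (F1) fails.
\item Let $\E$ be the commutative square with paths $x\rightarrow y\rightarrow b$ and $x\rightarrow a\rightarrow b$. Map it to $[2]^{\sharp}$ with fibers $\{x\}$, $\{y\}$ and $\{a\rightarrow b\}^{\flat}$. Then (F1) holds by Example \ref{CorepresentableExample} and (F3) is automatic. The elements $x\rightarrow y$ and $y\rightarrow b$ are egressive, but their composite is not.
\item The inclusion of $\{0<2\}$ into $(0\twoheadrightarrow1\rightarrowtail2)$ satisfies (F1) and (F2), but not (F3).
\end{enumerate}
\end{example}

\begin{example}
Suppose only that $p$ has cocartesian lifts of egressive morphisms, and take the family $(\E_c^{\flat})_{c\in\cC}$. The egressive elements over an egressive morphism are its cocartesian lifts, and every element is ingressive. Conditions (F1)--(F3) follow from Example \ref{CorepresentableExample} and Remark \ref{CocartesianRemark}. We obtain \cite[Proposition 2.1.2.5]{HA}, and with it the inert-active factorization system on an operad.
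\end{example}

Finally, we record how to recognize cocartesian lifts using only egressive morphisms of the base.

\begin{lemma}\label{Lifts}
Let $p\colon\E^{\dagger}\rightarrow\cC^{\dagger}$ lie in $\Fact$ and let $g$ be an egressive morphism of $\cC$. Then $p$ has cocartesian lifts of $g$ if and only if $\E_g$ is corepresentable and $p$ is exponentiable at $(g,g^{\prime})$ for every egressive $g^{\prime}$. Such lifts are automatically egressive.
\end{lemma}
\begin{proof}
The conditions are necessary by Remark \ref{CocartesianRemark}. Conversely, let $u\colon x\rightarrow y$ corepresent $\E_g(x,-)$. Factor a given morphism out of $p(y)$ as $fg^{\prime}$ with $g^{\prime}$ egressive and $f$ ingressive. By assumption, $u^{\circ}\colon\E_{g^{\prime}}(y,-)\rightarrow\E_{g^{\prime}g}(x,-)$ is an equivalence. Tensoring with $\E_f$ and applying (F3), we see that $u^{\circ}\colon\E_{fg^{\prime}}(y,-)\rightarrow\E_{fg^{\prime}g}(x,-)$ is an equivalence. Hence $u$ is cocartesian. A corepresenting element is clearly an egressive element, so $u$ is egressive by Theorem \ref{Classification}.
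\end{proof}

\section{Flat Functors and Segal Objects}\label{FlatSection}

In this section, we construct the classifying object $\bbPFact$. We begin by showing that egressive profunctors are closed under tensor products.

\begin{proposition}\label{Composition}
Let $\cC^{\dagger}\in\Fact$ and let $p\colon\E\rightarrow\cC$ be a functor with a family of factorization systems on its fibers. Let $g,g^{\prime}$ be composable egressive morphisms such that $\E_g$ and $\E_{g^{\prime}}$ are egressive and $p$ is exponentiable at $(g,g^{\prime})$. Then $\E_{g^{\prime}g}$ is egressive, and its egressive elements are precisely the composites of egressive elements of $\E_g$ and $\E_{g^{\prime}}$.
\end{proposition}
\begin{proof}
By base-change, we may assume $\cC^{\dagger}=[2]^{\sharp}$. Fix $x\in\E_0$ and put $\D=\El^{\eg}(\E_g(x,-))$. By exponentiability and Lemma \ref{KeyLemma}(2), the maps $u^{\circ}$ induce an equivalence
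\begin{equation}\label{EgressiveColimit}
\colim_{(y,u)\in\D^{\op}}\Map_{\E}(y,w)\xrightarrow{\ \sim\ }\Map_{\E}(x,w),
\end{equation}
naturally in $w\in\E_2$. Let $m\colon w\rightarrowtail w^{\prime}$ be ingressive in $\E_2$. The morphisms of $\D$ lie over egressive morphisms of $\E_1$ by Lemma \ref{KeyLemma}(1). These are left orthogonal to $m$, because Remark \ref{OverInterval} provides a factorization system on the full subcategory of $\E$ over $\{1<2\}$ extending those on the fibers. Thus $m_{\circ}\colon\Map_{\E}(-,w)\rightarrow\Map_{\E}(-,w^{\prime})$ is a cartesian transformation of $\D^{\op}$-indexed diagrams. By descent in $\An$ \cite[Theorem 6.1.3.9]{HTT} and \eqref{EgressiveColimit}, the square
\begin{equation*}
\begin{tikzcd}
\Map_{\E}(y,w)\arrow[r,"m_{\circ}"]\arrow[d,"u^{\circ}"'] & \Map_{\E}(y,w^{\prime})\arrow[d,"u^{\circ}"]\\
\Map_{\E}(x,w)\arrow[r,"m_{\circ}"] & \Map_{\E}(x,w^{\prime})
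\end{tikzcd}
\end{equation*}
is cartesian for every $(y,u)\in\D$. Pasting it with the defining square of an egressive element $v$ of $\E_{g^{\prime}}(y,-)$ shows that $vu$ is egressive.

By \eqref{EgressiveColimit}, every element of $\E_{g^{\prime}g}(x,w)$ has the form $v^{\prime}u$ with $u$ egressive. Factoring $v^{\prime}$, we can write it as $mvu$ with $v$ egressive and $m$ ingressive. Hence $\E_{g^{\prime}g}(x,-)$ is factorable. If the given element is egressive, then $m$ is invertible by Lemma \ref{KeyLemma}(1), which yields the description of the egressive elements. Condition (b) for $\E_{g^{\prime}g}$ now follows from condition (b) for $\E_g$.
\end{proof}

\begin{corollary}\label{GeissClassification}
In Theorem \ref{Classification}, condition \textnormal{(F2)} follows from \textnormal{(F1)} if $p$ is exponentiable at all pairs of egressive and all pairs of ingressive morphisms.

If $p$ even has cocartesian lifts of egressive and cartesian lifts of ingressive morphisms, then \textnormal{(F1)--(F3)} hold if and only if all $g_{\#}$ preserve egressive and all $f^{\ast}$ preserve ingressive morphisms. The egressive morphisms of $\E^{\dagger}$ are then the cocartesian lifts of egressive morphisms followed by egressive morphisms in a fiber, and dually.
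\end{corollary}
\begin{proof}
Combine Proposition \ref{Composition}, Remark \ref{CocartesianRemark} and Example \ref{CorepresentableExample} with their duals.
\end{proof}

The second half of this corollary is \cite[Proposition 4.6, Theorem 4.7]{Geiss}.

\begin{definition}
A morphism $p\colon\E^{\dagger}\rightarrow\cC^{\dagger}$ of $\Fact$ is \textit{flat} if $p_{\eg}$ and $p_{\ing}$ are exponentiable. The full subcategory of $\Fact_{/\cC^{\dagger}}$ on the flat functors is denoted $\Flat(\cC^{\dagger})$.
\end{definition}

Flat functors are stable under base-change, since $(-)_{\eg}$ and $(-)_{\ing}$ preserve pullbacks. Ambifibrations are flat by Theorem \ref{GeissTheorem}. If $m,n\le1$, then every object of $\Fact_{/[m,n]}$ is flat by Remark \ref{CocartesianRemark}.

\begin{lemma}\label{FlatCriterion}
Let $p\colon\E^{\dagger}\rightarrow\cC^{\dagger}$ lie in $\Fact$ and let $g,g^{\prime}$ be composable egressive morphisms. Then $p$ is exponentiable at $(g,g^{\prime})$ if and only if $p_{\eg}$ is.
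\end{lemma}
\begin{proof}
We may assume $\cC^{\dagger}=[2]^{\sharp}$. For $h\colon x\rightarrow z$ over $0<2$, let $\K^{\eg}(h)\subseteq\K(h)$ be the full subcategory of those factorizations whose first morphism is egressive. Taking fibers over $h$ in Lemma \ref{KeyLemma}(2) gives $|\K^{\eg}(h)|\simeq|\K(h)|$.

Write $h\simeq mh^{\prime}$ with $h^{\prime}$ egressive and $m$ ingressive in $\E_2$. The functor $\K^{\eg}(h)\rightarrow\El^{\eg}(\E_g(x,-))$ is a right fibration, and its fiber over $(y,u)$ is the fiber of $u^{\circ}\colon\Map_{\E}(y,z)\rightarrow\Map_{\E}(x,z)$ over $h$. The same holds for $h^{\prime}$. As each such $u$ is left orthogonal to $m$, postcomposition with $m$ is an equivalence $\K^{\eg}(h^{\prime})\simeq\K^{\eg}(h)$.

Hence $p$ is exponentiable if and only if $\K^{\eg}(h^{\prime})$ is weakly contractible for every egressive $h^{\prime}$ over $0<2$. By cancellation, $\K^{\eg}(h^{\prime})$ is the category of factorizations of $h^{\prime}$ formed in $\E_{\eg}$, and the claim follows.
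\end{proof}

\begin{definition}
The bisimplicial category $\bbPFact$ is given by $\bbPFact_{m,n}\coloneqq\Flat([m,n])$, with functoriality given by base-change. Its levelwise core is denoted $\bbPFact^{\simeq}$.
\end{definition}

An \textit{elementary cell} of $[m,n]$ is a map $[k,l]\rightarrow[m,n]$ with $k,l\le1$ whose components are inclusions of subintervals.

\begin{proposition}\label{SegalProposition}
The bisimplicial category $\bbPFact$ is a double Segal object. Moreover, the inclusion $\bbPFact_{m,n}\subseteq\Fact_{/[m,n]}$ has a right adjoint $R$, and the counit $\varepsilon\colon R\F^{\dagger}\rightarrow\F^{\dagger}$ is an equivalence over every elementary cell.
\end{proposition}
\begin{proof}
Fix $m\ge1$ and $n\ge0$, and let $s$ range over the poset of vertices and edges of the spine of $[m]$. Take a compatible family of objects $\E_s^{\dagger}\in\Flat(s^{\sharp}\times[n]^{\flat})$. By Theorem \ref{Correspondences}, the category $\E\coloneqq\colim_s\E_s$ is exponentiable over $[m]$ and restricts to $\E_s$ over $s$. Its profunctors over the edges of the spine are egressive by Remark \ref{OverInterval}. By Proposition \ref{Composition} and induction, the functor $\E\rightarrow[m]^{\sharp}$ satisfies (F1) and (F2). Condition (F3) is automatic over $[m]^{\sharp}$. Theorem \ref{Classification} thus provides a unique factorization system $\E^{\dagger}$ over $[m]^{\sharp}$ restricting to the $\E_s^{\dagger}$.

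The ingressive morphisms of $\E^{\dagger}$ lie in the fibers over $[m]$. By Proposition \ref{Composition}, its egressive morphisms are composites of egressive morphisms of the $\E_s^{\dagger}$. So a functor out of $\E$ preserves both classes if and only if its restrictions to all $\E_s$ do. By Recollection \ref{Basics}(2), this means that $\E^{\dagger}\simeq\colim_s\E_s^{\dagger}$ in $\Fact$. In particular, the given functors to $[n]^{\flat}$ glue, and $\E^{\dagger}$ becomes an object over $[m,n]$ extending the given family.

This object is flat. Indeed, the functor $\E_{\ing}\rightarrow[m]^{\simeq}\times[n]$ is the disjoint union of the exponentiable functors $(\E_i)_{\ing}\rightarrow[n]$ for $0\le i\le m$. Furthermore, for any object $\E^{\dagger}$ over $[m,n]$ we have
\begin{equation}\label{ThreeConditions}
\E_{\eg}\rightarrow[m]\times[n]^{\simeq}\text{ is exponentiable}\iff\E_{\eg}\rightarrow[m]\text{ is}\iff\E\rightarrow[m]\text{ is}.
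\end{equation}
The first equivalence holds because the two functors have the same categories of factorizations, and the second is Lemma \ref{FlatCriterion}.

Conversely, let $\E^{\dagger}$ be flat over $[m,n]$. By \eqref{ThreeConditions} and Theorem \ref{Correspondences}, the category $\E$ is the colimit of its restrictions $\E_s$. By uniqueness, $\E^{\dagger}$ arises from the $\E_s^{\dagger}$ by the above construction, so it is their colimit in $\Fact$. For every $\F^{\dagger}$ over $[m,n]$, flat or not, we obtain
\begin{equation}\label{MappingOut}
\Map_{\Fact_{/[m,n]}}(\E^{\dagger},\F^{\dagger})\simeq\lim_s\Map_{\Fact_{/s^{\sharp}\times[n]^{\flat}}}(\E_s^{\dagger},\F_s^{\dagger}).
\end{equation}
We have now shown that the horizontal Segal maps are essentially surjective and fully faithful. The vertical ones are treated dually.

For the second assertion, let $\rho\colon\Fact_{/[m,n]}\rightarrow\lim_{[k,l]}\bbPFact_{k,l}$ be the restriction to the elementary cells. By the Segal conditions, $\rho$ restricts to an equivalence on $\bbPFact_{m,n}$. By \eqref{MappingOut} and its dual, $\rho$ induces equivalences on all mapping anima out of flat objects. Given $\F^{\dagger}$, choose a flat $R\F^{\dagger}$ with $\rho R\F^{\dagger}\simeq\rho\F^{\dagger}$. This equivalence lifts to a map $\varepsilon\colon R\F^{\dagger}\rightarrow\F^{\dagger}$, which is then a coreflection.
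\end{proof}

\begin{remark}
The cells of $\bbPFact$ can be made explicit. We have $\bbPFact_{0,0}=\Fact$. The horizontal resp.\ vertical morphisms are the egressive resp.\ ingressive profunctors, and they compose by the tensor product. Name the edges of $[1,1]$ so that $gf=f^{\prime}g^{\prime}$, with $g,g^{\prime}$ egressive and $f,f^{\prime}$ ingressive. A category over this square consists of four categories, profunctors along the edges and the diagonal, and the two maps $\mu_{f,g}$ and $\mu_{g^{\prime},f^{\prime}}$ (cf.\ \cite[Theorem A]{Blom}). Condition (F3) says that the latter is invertible, and (F2) follows from (F1). A square of $\bbPFact$ with given boundary is therefore an arbitrary natural transformation
\begin{equation*}
\E_f\otimes\E_g\longrightarrow\E_{g^{\prime}}\otimes\E_{f^{\prime}}.
\end{equation*}
Like the Segal anima of \cite{AyalaFrancis}, $\bbPFact^{\simeq}$ is not complete: every Morita equivalence between $\A$ and $\B$ is an invertible horizontal morphism from $\A^{\sharp}$ to $\B^{\sharp}$.
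\end{remark}

\section{The Un/Straightening Equivalence}\label{UnStraighteningSection}

In this section, we prove Theorem \ref{UnStraighteningIntro} over an arbitrary double category $\X$. We write $\J\coloneqq(\Delta^{\times2})_{/\X}$ for its category of bisimplices $\sigma\colon[m,n]\rightarrow\X$, and call $\sigma$ \textit{elementary} if $m,n\le1$.

A map $\alpha$ in $\Delta$ is \textit{idle} if $\alpha(i+1)\le\alpha(i)+1$ for all $i$, and a map in $\Delta^{\times2}$ is idle if both of its components are. The following is the two-variable form of the definition of unital lax functors in \cite{Blom}.

\begin{definition}
For a bisimplicial category $\cW$ with cocartesian unstraightening $\int\cW\rightarrow\Delta^{\times2,\op}$, put
\begin{equation*}
\Gamma(\cW)\coloneqq\Fun_{/\Delta^{\times2,\op}}(\J^{\op},\textstyle\int\cW).
\end{equation*}
An object $F$ of this category provides objects $F(\sigma)\in\cW_{m,n}$ for $\sigma\colon[m,n]\rightarrow\X$ and coherent \textit{structure maps} $\alpha^{\ast}F(\sigma)\rightarrow F(\sigma\alpha)$ for $\alpha\colon[k,l]\rightarrow[m,n]$. It is a \textit{unital lax double functor} if the structure maps are invertible for idle $\alpha$, and a \textit{strong} one if they are all invertible. The full subcategory on the unital lax double functors is denoted $\Lax(\X,\cW)$.
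\end{definition}

The anima of strong double functors is $\Map(\X,\cW^{\simeq})$. If $F$ takes values in $\bbPFact$ and $g,g^{\prime}$ are composable horizontal morphisms, then the structure map for the long edge of $[2,0]$ is a \textit{comparison map} $F(g)\otimes F(g^{\prime})\rightarrow F(g^{\prime}g)$. The same applies in the vertical direction.

\begin{definition}
A \textit{relative factorization system} over $\X$ is a functor of double categories $\Y\rightarrow\X$ that is right orthogonal to the corner inclusion. These span a full subcategory $\Fact(\X)\subseteq\DCat_{/\X}$.
\end{definition}

By Theorem \ref{JuranEmbedding}, we have $\Fact(\iota(\cC^{\dagger}))\simeq\Fact_{/\cC^{\dagger}}$. In particular, the base-change $\sigma^{\ast}\Y$ of a relative factorization system along $\sigma\colon[m,n]\rightarrow\X$ is an object of $\Fact_{/[m,n]}$. Here and below, we suppress $\iota$ over bisimplices. We need the following converse.

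\begin{lemma}\label{Locality}
Let $\Y\rightarrow\X$ be a map from a double Segal anima to a double category. If $\sigma^{\ast}\Y$ lies in the essential image of $\iota$ for every elementary $\sigma$, then $\Y\in\Fact(\X)$.
\end{lemma}
\begin{proof}
A lifting problem against the corner inclusion over $\sigma\colon[1,1]\rightarrow\X$ is the same as one for $\sigma^{\ast}\Y\rightarrow[1,1]$ over the identity. It has a contractible anima of solutions, since $\sigma^{\ast}\Y$ and $[1,1]$ are both local.

It remains to check completeness. A Segal anima is complete if and only if it is local for the map from the walking equivalence to the point. Comparing fibers, we see that a Segal anima over a complete one is complete as soon as its fibers over all objects are. For $n\le1$, the fiber of $\Y_{\bullet,n}\rightarrow\X_{\bullet,n}$ over $\sigma\in\X_{0,n}$ is the fiber of $(\sigma^{\ast}\Y)_{\bullet,n}\rightarrow[0,n]_{\bullet,n}$ over the identity, which is complete. So $\Y_{\bullet,n}$ is complete for $n\le1$, and hence for all $n$ by the Segal condition. The other direction is symmetric.
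\end{proof}

\begin{theorem}[Un/Straightening for Arbitrary Functors]\label{UnStraightening}
For every double category $\X$, there are inverse equivalences
\begin{equation*}
\Un\colon\Lax(\X,\bbPFact)\rightleftarrows\Fact(\X):\!\St,
\end{equation*}
natural in $\X$, with $\St(\Y)(\sigma)\simeq R(\sigma^{\ast}\Y)$. In particular, $\Fact_{/\cC^{\dagger}}\simeq\Lax(\iota(\cC^{\dagger}),\bbPFact)$. Moreover:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\St(\Y)$ is strong if and only if $\Y_{\bullet,0}\rightarrow\X_{\bullet,0}$ and $\Y_{0,\bullet}\rightarrow\X_{0,\bullet}$ are exponentiable. In particular,
\begin{equation*}
\Flat(\cC^{\dagger})^{\simeq}\simeq\Map(\iota(\cC^{\dagger}),\bbPFact^{\simeq}).
\end{equation*}
\item The comparison map of $\St(\Y)$ at a horizontal pair $(g,g^{\prime})$ is invertible if and only if $\Y_{\bullet,0}\rightarrow\X_{\bullet,0}$ is exponentiable at $(g,g^{\prime})$. The same holds in the vertical direction.
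\end{enumerate}
\end{theorem}
\begin{proof}
Put $\cU_{m,n}=\Fact_{/[m,n]}$ and $\cV_{m,n}=\PSh(\Delta^{\times2})_{/[m,n]}\simeq\PSh((\Delta^{\times2})_{/[m,n]})$. We have levelwise full inclusions of bisimplicial categories $\bbPFact\subseteq\cU\subseteq\cV$, and hence full inclusions $\Gamma(\bbPFact)\subseteq\Gamma(\cU)\subseteq\Gamma(\cV)$. We identify $\PSh(\Delta^{\times2})_{/\X}$ with $\PSh(\J)$.

\textit{Step 1: An adjunction for presheaves.} The target functor $\Ar(\Delta^{\times2})\rightarrow\Delta^{\times2}$ is the cocartesian fibration classified by $[m,n]\mapsto(\Delta^{\times2})_{/[m,n]}$. Its base-change along the right fibration $\J\rightarrow\Delta^{\times2}$ is $\Ar(\J)$. The description of sections of a family of functor categories (\cite[Corollary 3.2.2.13]{HTT}, \cite[Proposition 7.3]{GHN}) therefore gives an equivalence
\begin{equation*}
\Gamma(\cV)\simeq\PSh(\Ar(\J)),\qquad F\mapsto\big((\alpha\colon\sigma\alpha\rightarrow\sigma)\mapsto F(\sigma)(\alpha)\big).
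\end{equation*}
Here, $F(\sigma)(\alpha)$ is the anima of lifts of $\alpha\colon[k,l]\rightarrow[m,n]$ to $F(\sigma)$. The inclusion $\delta\colon\J\rightarrow\Ar(\J)$ of the identities is left adjoint to the source functor $\ev_0$. Restriction along these functors yields an adjunction
\begin{equation*}
\delta^{\ast}\colon\Gamma(\cV)\rightleftarrows\PSh(\J):\!\ev_0^{\ast}
\end{equation*}
with left adjoint $\delta^{\ast}$ and invertible counit. Explicitly, $(\delta^{\ast}F)(\sigma)=F(\sigma)(\id)$ and $(\ev_0^{\ast}\Y)(\sigma)=\sigma^{\ast}\Y$. The unit consists of maps $\eta_{\sigma}\colon F(\sigma)\rightarrow\sigma^{\ast}\delta^{\ast}F$, whose value at $\alpha$ is the map
\begin{equation}\label{Unit}
F(\sigma)(\alpha)=(\alpha^{\ast}F(\sigma))(\id)\longrightarrow F(\sigma\alpha)(\id)
\end{equation}
induced by the structure map of $F$.

\textit{Step 2: Unstraightening.} For $F\in\Lax(\X,\bbPFact)$, put $\Un(F)\coloneqq\delta^{\ast}F$. This is natural in $\X$, and we claim that it lies in $\Fact(\X)$. The map \eqref{Unit} is an equivalence for idle $\alpha$. Since $\X$ is a double Segal anima, the Segal maps of $\Un(F)$ may be examined on the fibers over each $\sigma\in\X_{m,n}$. There they only involve the values of $\sigma^{\ast}\Un(F)$ at products of subinterval inclusions, all of which are idle. So $\eta_{\sigma}$ identifies them with the fibers over $\id_{[m,n]}$ of the Segal maps of $F(\sigma)$, which are equivalences. Thus $\Un(F)$ is a double Segal anima.

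If $\sigma$ is elementary, then every map into $[m,n]$ is idle, so $\eta_{\sigma}\colon F(\sigma)\rightarrow\sigma^{\ast}\Un(F)$ is an equivalence. The claim now follows from Lemma \ref{Locality}.

\textit{Step 3: Straightening.} The inclusion $\int\bbPFact\subseteq\int\cU$ preserves cocartesian morphisms and has fiberwise right adjoints by Proposition \ref{SegalProposition}. These assemble into a right adjoint relative to $\Delta^{\times2,\op}$ by the dual of \cite[Proposition 7.3.2.6]{HA}. Hence $\Gamma(\bbPFact)\subseteq\Gamma(\cU)$ has a right adjoint $R$, which is computed pointwise. For $\Y\in\Fact(\X)$, put $\St(\Y)\coloneqq R\ev_0^{\ast}\Y$.

To see that this is a unital lax double functor, let $\alpha\colon[k,l]\rightarrow[m,n]$ be idle and consider the triangle
\begin{equation*}
\begin{tikzcd}
\alpha^{\ast}R(\sigma^{\ast}\Y)\arrow[rr]\arrow[dr,"\alpha^{\ast}\varepsilon"'] & & R(\alpha^{\ast}\sigma^{\ast}\Y)\arrow[dl,"\varepsilon"]\\
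& \alpha^{\ast}\sigma^{\ast}\Y. &
\end{tikzcd}
\end{equation*}
The restriction of $\alpha$ to an elementary cell of $[k,l]$ factors through an elementary cell of $[m,n]$. Both slanted maps are therefore equivalences over the elementary cells of $[k,l]$, and so is the structure map at the top. As it is a morphism of $\bbPFact_{k,l}$, it is an equivalence by the Segal conditions.

\textit{Step 4: Unit and counit.} The two adjunctions combine to natural equivalences
\begin{equation*}
\Map(\Un(F),\Y)\simeq\Map(F,\ev_0^{\ast}\Y)\simeq\Map(F,\St(\Y)),
\end{equation*}
so $\Un$ is left adjoint to $\St$. The composite of the unit $F(\sigma)\rightarrow R(\sigma^{\ast}\Un(F))$ with $\varepsilon$ is $\eta_{\sigma}$. For elementary $\sigma$, both $\varepsilon$ and $\eta_{\sigma}$ are invertible, and hence so is the unit. For general $\sigma$, the restriction of the unit to an elementary cell $\alpha$ is the unit at $\sigma\alpha$, because $F$ and $\St\Un(F)$ are unital lax. The unit is thus invertible by the Segal conditions. The counit is $\delta^{\ast}\varepsilon\colon\Un\St(\Y)\rightarrow\Y$. It is a map of double Segal anima that is an equivalence in all bidegrees $m,n\le1$, so it is an equivalence.

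\textit{Step 5: Strong functors.} Exponentiability is checked on $2$-simplices, so the condition in (1) says that every $\sigma^{\ast}\Y$ is flat. In that case $\St(\Y)\simeq\ev_0^{\ast}\Y$, which is strong. Conversely, if $F=\St(\Y)$ is strong, then \eqref{Unit} is an equivalence for all $\alpha$, so $\sigma^{\ast}\Y\simeq F(\sigma)$ is flat.

For (2), let $\sigma\colon[2,0]\rightarrow\X$ classify $(g,g^{\prime})$. The comparison map is the restriction of $\varepsilon\colon R(\sigma^{\ast}\Y)\rightarrow\sigma^{\ast}\Y$ to the long edge of $[2]$, and $\varepsilon$ is invertible over the other two edges. A functor over $[2]$ is an equivalence if and only if it is one over all edges. Hence the comparison map is invertible if and only if $\sigma^{\ast}\Y$ is flat, which is the stated condition.
\end{proof}

The next corollary shows that laxness cannot be avoided beyond the flat functors.

\begin{corollary}\label{Maximality}
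Let $W$ be a class of morphisms in $\Fact$ that is stable under base-change and contains the flat functors. Suppose that the anima of members of $W$ over $\cC^{\dagger}$ is naturally equivalent to $\Map(\iota(\cC^{\dagger}),\mathbb{W})$ for some large double Segal anima $\mathbb{W}$. Then every member of $W$ is flat.
\end{corollary}
\begin{proof}
By base-change, it suffices to consider a member $\E^{\dagger}$ of $W$ over $[2,0]$ or $[0,2]$. Then $R\E^{\dagger}$ also belongs to $W$ and has the same restriction to the spine. The Segal condition for $\mathbb{W}$ forces $\E^{\dagger}\simeq R\E^{\dagger}$.
\end{proof}

Applying Theorem \ref{GeissTheorem} to the bases $[m,n]$, we obtain a monomorphism
\begin{equation*}
j\colon\bbFact^{\vop}\hookrightarrow\bbPFact^{\simeq},\qquad(\bbFact^{\vop})_{m,n}\simeq\Ambi([m,n])^{\simeq}\subseteq\Flat([m,n])^{\simeq}.
\end{equation*}
By Lemmas \ref{Lifts} and \ref{FlatCriterion} and their duals, its image consists of the bisimplices whose horizontal edges are corepresentable and whose vertical edges are representable.

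\begin{corollary}\label{AmbiOverDouble}
Let $\X$ be a double category and $\Y\in\Fact(\X)$. Then $\St(\Y)$ is strong and factors through $j$ if and only if $\Y_{\bullet,0}\rightarrow\X_{\bullet,0}$ is a cocartesian fibration and $\Y_{0,\bullet}\rightarrow\X_{0,\bullet}$ is a cartesian fibration. The anima of such $\Y$ is thus naturally equivalent to $\Map_{\DCat}(\X^{\vop},\bbFact)$. For $\X=\iota(\cC^{\dagger})$, this is the equivalence \eqref{GeissEquivalence}.
\end{corollary}
\begin{proof}
A functor is a (co)cartesian fibration if and only if its base-change to every simplex is. By Theorems \ref{GeissTheorem} and \ref{UnStraightening}(1), both conditions therefore say that every $\sigma^{\ast}\Y$ is an ambifibration. In this case $\St(\Y)$ is given by $\sigma\mapsto\sigma^{\ast}\Y$, so the last assertion follows from the naturality of \eqref{GeissEquivalence}.
\end{proof}

\section{The Double Category of Ambifibrations}\label{DoubleSection}

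In this section, we prove Theorem \ref{DoubleIntro}. We fix $\cC^{\dagger}\in\Fact$ and write $\bfCat_{/\cC}$ for the $2$-category of categories, functors and natural transformations over $\cC$.

\begin{definition}
The double category $\bbFact_{/\cC^{\dagger}}$ is the full sub-double category of $\Sq(\bfCat_{/\cC})\times_{\bbCat}\bbFact$ on those $\E^{\dagger}\rightarrow\cC$ that are morphisms of $\Fact$. We consider two sub-double categories
\begin{equation*}
\bbAmbi^{\str}(\cC^{\dagger})\subseteq\bbAmbi(\cC^{\dagger})\subseteq\bbFact_{/\cC^{\dagger}}.
\end{equation*}
Both have the ambifibrations as objects and contain every square whose boundary they contain. In $\bbAmbi(\cC^{\dagger})$, we keep the horizontal morphisms that preserve cocartesian lifts of egressive morphisms and the vertical morphisms that preserve cartesian lifts of ingressive morphisms. In $\bbAmbi^{\str}(\cC^{\dagger})$, we keep the horizontal and vertical morphisms that preserve both kinds of lifts.
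\end{definition}

We first express the bisimplices of these double categories as single morphisms of $\Fact$. Put $\B_{m,n}^{\dagger}\coloneqq[m]^{\sharp}\times([n]^{\op})^{\flat}$, so that $\iota(\B_{m,n}^{\dagger})\simeq[m,n]^{\vop}$, and drop the indices when they are fixed. Call a functor $r\colon\E\rightarrow\B\times\cC$ \textit{fibered over $\B$} if it has cocartesian lifts of all $(g,\id_c)$ with $g$ egressive and cartesian lifts of all $(f,\id_c)$ with $f$ ingressive.

\begin{proposition}\label{Currying}
The anima $(\bbFact_{/\cC^{\dagger}})_{m,n}$ is equivalent to the sub-anima of $(\Fact_{/\B^{\dagger}_{m,n}\times\cC^{\dagger}})^{\simeq}$ on the functors that are fibered over $\B_{m,n}$, naturally in $[m,n]$ and $\cC^{\dagger}$. This restricts to an equivalence
\begin{equation*}
\bbAmbi(\cC^{\dagger})_{m,n}\simeq\Ambi(\B_{m,n}^{\dagger}\times\cC^{\dagger})^{\simeq}.
\end{equation*}
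\end{proposition}
\begin{proof}
First, we ignore the factorization systems on the total categories. A functor $[n]\boxtimes[m]\rightarrow\bfCat_{/\cC}$ is an object of $\Fun([n]\boxtimes[m],\bfCat)$ together with a map to the constant functor at $\cC$. Theorem \ref{GrayStraightening} sends this constant functor to the projection $\B\times\cC\rightarrow\B$, by naturality. It therefore identifies $\Sq(\bfCat_{/\cC})_{m,n}$ with the anima of functors $r=(q,p)\colon\E\rightarrow\B\times\cC$ such that $q$ has cocartesian lifts of egressive and cartesian lifts of ingressive morphisms, and $p$ inverts these lifts. A morphism inverted by $p$ is $q$-(co)cartesian if and only if it is $r$-(co)cartesian \cite[Proposition 2.4.1.3]{HTT}. So the condition says exactly that $r$ is fibered over $\B$.

This identification is natural in $[m,n]$. It is obtained by slicing an equivalence of categories, so it commutes with base-change in $\cC$. The vertices of the bisimplex corresponding to $r$ are the restrictions $p_b\colon\E_b\rightarrow\cC$ of $p$ to the fibers of $q$, and its edges are the transport functors $g_{\#}$ and $f^{\ast}$ of $q$.

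Next, fix such an $r$. A lift of $r$ to $(\bbFact_{/\cC^{\dagger}})_{m,n}$ is a family $(\E_b^{\dagger})_{b\in\B}$ such that
\begin{enumerate}[label=(\roman*)]
\item all $g_{\#}$ preserve egressive morphisms and all $f^{\ast}$ preserve ingressive morphisms, and
\item all $p_b$ lie in $\Fact$.
\end{enumerate}
By Corollary \ref{GeissClassification}, restriction to the fibers is a bijection from the factorization systems on $\E$ for which $q$ lies in $\Fact$ to the families satisfying (i). Each egressive morphism of $\E^{\dagger}$ is then the composite of a cocartesian lift, which $p$ inverts, and an egressive morphism in a fiber. The dual holds for ingressive morphisms. Hence $p$, and with it $r$, lies in $\Fact$ if and only if (ii) holds. Restriction to the fibers is natural in $[m,n]$ and $\cC^{\dagger}$, and we have just seen that it is a bijection over every $r$. This proves the first assertion.

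Finally, let $r$ lie in $\Fact$ and be fibered over $\B$. We claim that a morphism $u\colon x\rightarrow y$ of $\E_b$ is $r$-cocartesian if and only if $g_{\#}u$ is $p_{b^{\prime}}$-cocartesian for every $g\colon b\twoheadrightarrow b^{\prime}$. We test $u$ against an object $z\in\E_{b^{\prime\prime}}$. As $\B$ is a poset, there is nothing to check unless $b\le b^{\prime\prime}$. In that case, factor this morphism as $g\colon b\twoheadrightarrow b^{\prime}$ followed by $f\colon b^{\prime}\rightarrowtail b^{\prime\prime}$. Composition with the (co)cartesian lifts of $g$ and $f$, which $p$ inverts, identifies the two squares
\begin{equation*}
\begin{tikzcd}[column sep=small]
\Map_{\E}(y,z)\arrow[r]\arrow[d] & \Map_{\E}(x,z)\arrow[d]\\
\Map_{\cC}(py,pz)\arrow[r] & \Map_{\cC}(px,pz),
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
\Map_{\E_{b^{\prime}}}(g_{\#}y,f^{\ast}z)\arrow[r]\arrow[d] & \Map_{\E_{b^{\prime}}}(g_{\#}x,f^{\ast}z)\arrow[d]\\
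\Map_{\cC}(py,pz)\arrow[r] & \Map_{\cC}(px,pz).
\end{tikzcd}
\end{equation*}
The left square tests whether $u$ is $r$-cocartesian, and the right square tests whether $g_{\#}u$ is $p_{b^{\prime}}$-cocartesian. Every object of $\E_{b^{\prime}}$ occurs as $f^{\ast}z$, by taking $f=\id$. This proves the claim.

Every egressive morphism of $\B^{\dagger}\times\cC^{\dagger}$ is a composite of egressive morphisms of the forms $(g,\id)$ and $(\id,e)$. By the claim, $r$ thus has cocartesian lifts of all egressive morphisms if and only if every $p_b$ has them and every $g_{\#}$ preserves them. The dual statement holds for cartesian lifts, and the lifts lie in the required classes by Lemma \ref{Lifts}. So $r$ is an ambifibration if and only if the corresponding bisimplex lies in $\bbAmbi(\cC^{\dagger})$. Since every ambifibration over $\B^{\dagger}\times\cC^{\dagger}$ is fibered over $\B$, the second assertion follows.
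\end{proof}

\begin{definition}
For a double category $\X$, let $\bbLax(\X,\bbPFact)$ be the bisimplicial anima whose $(m,n)$-simplices are those $F\in\Lax([m,n]^{\vop}\times\X,\bbPFact)^{\simeq}$ with the following properties.
\begin{itemize}
\item For every horizontal morphism of the form $k=(g,\id_x)$, the profunctor $F(k)$ is corepresentable, and $F(k)\otimes F(h)\rightarrow F(hk)$ is invertible for every horizontal morphism $h$ following $k$.
\item For every vertical morphism of the form $k=(f,\id_x)$, the profunctor $F(k)$ is representable, and $F(h)\otimes F(k)\rightarrow F(kh)$ is invertible for every vertical morphism $h$ preceding $k$.
\end{itemize}
\end{definition}

For $m=n=0$, these conditions are automatic, so the objects are all unital lax double functors. The conditions also hold for every strong functor that factors through $j$. Since
\begin{equation*}
\bbFun(\X^{\vop},\bbFact)_{m,n}=\Map([m,n]\times\X^{\vop},\bbFact)\simeq\Map([m,n]^{\vop}\times\X,\bbFact^{\vop}),
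\end{equation*}
we obtain a monomorphism $\bbFun(\X^{\vop},\bbFact)\hookrightarrow\bbLax(\X,\bbPFact)$.

\begin{theorem}\label{DoubleUnStraightening}
There is a commutative square of double categories, natural in $\cC^{\dagger}\in\Fact$, whose rows are equivalences:
\begin{equation*}
\begin{tikzcd}
\bbAmbi(\cC^{\dagger})\arrow[r,"\sim"]\arrow[d,hookrightarrow] & \bbFun(\iota(\cC^{\dagger})^{\vop},\bbFact)\arrow[d,hookrightarrow]\\
\bbFact_{/\cC^{\dagger}}\arrow[r,"\sim"] & \bbLax(\iota(\cC^{\dagger}),\bbPFact).
\end{tikzcd}
\end{equation*}
On objects, the upper row is the equivalence \eqref{GeissEquivalence}.
\end{theorem}
\begin{proof}
As $\iota$ preserves products, Theorem \ref{UnStraightening} gives an equivalence
\begin{equation*}
(\Fact_{/\B_{m,n}^{\dagger}\times\cC^{\dagger}})^{\simeq}\simeq\Lax([m,n]^{\vop}\times\iota(\cC^{\dagger}),\bbPFact)^{\simeq},
\end{equation*}
natural in $[m,n]$ and $\cC^{\dagger}$. By Lemma \ref{Lifts}, Lemma \ref{FlatCriterion}, Theorem \ref{UnStraightening}(2) and their duals, a functor on the left is fibered over $\B_{m,n}$ if and only if its straightening is a bisimplex of $\bbLax(\iota(\cC^{\dagger}),\bbPFact)$. By Corollary \ref{AmbiOverDouble}, it is an ambifibration if and only if its straightening is a bisimplex of $\bbFun(\iota(\cC^{\dagger})^{\vop},\bbFact)$. Proposition \ref{Currying} now yields the square. In particular, its lower right corner is a double category. The statement on objects is contained in Corollary \ref{AmbiOverDouble}.
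\end{proof}

It remains to compare this with the prediction of \cite[Remark 5.20]{Geiss}. We distinguish the two candidates by their \textit{companions}. Recall that a horizontal and a vertical morphism with the same source and target are companions if they are related by two squares, with identities as remaining edges, whose horizontal and vertical composites are identity squares \cite{GrandisPare}. In $\Sq(\mathbf{K})$, such a pair of squares is a pair of inverse $2$-morphisms. Hence a horizontal morphism of $\bbAmbi(\cC^{\dagger})$ or $\bbAmbi^{\str}(\cC^{\dagger})$ has a companion if and only if its underlying functor is also a vertical morphism between the same objects, and vice versa.

\begin{theorem}\label{Counterexample}
There exists an equivalence of double categories $\bbAmbi^{\str}(\cC^{\dagger})\simeq\bbFun(\iota(\cC^{\dagger})^{\vop},\bbFact)$ if and only if $\cC$ is an anima.
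\end{theorem}
\begin{proof}
If $\cC$ is an anima, then all (co)cartesian lifts are equivalences. So $\bbAmbi^{\str}(\cC^{\dagger})=\bbAmbi(\cC^{\dagger})$, and Theorem \ref{DoubleUnStraightening} applies.

For the converse, consider the following property of a double category, which is invariant under equivalence.
\begin{itemize}
\item[($\ast$)] Every horizontal morphism out of a terminal object of the horizontal category has a companion, and so does every vertical morphism out of a terminal object of the vertical category.
\end{itemize}
In both $\bbAmbi^{\str}(\cC^{\dagger})$ and $\bbAmbi(\cC^{\dagger})$, the object $\id_{\cC}$ is terminal in either direction. Every morphism of $\cC$ is both cartesian and cocartesian for $\id_{\cC}$. A horizontal or vertical morphism out of $\id_{\cC}$ in $\bbAmbi^{\str}(\cC^{\dagger})$ is therefore a section sending egressive morphisms to cocartesian lifts and ingressive morphisms to cartesian lifts. Such a section preserves both classes, so $\bbAmbi^{\str}(\cC^{\dagger})$ satisfies ($\ast$). By Theorem \ref{DoubleUnStraightening}, it suffices to show that $\bbAmbi(\cC^{\dagger})$ violates ($\ast$) if $\cC$ is not an anima.

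In this case, some egressive or ingressive morphism is not invertible. By duality, we may assume that this is an ingressive morphism $f$. Embed $\cC$ fully faithfully into a small category $\D$ with pushouts, and let
\begin{equation*}
p\colon\E\coloneqq\cC\times_{\D}\Ar(\D)\longrightarrow\cC
\end{equation*}
be the base-change of the source functor. It is a cocartesian fibration whose cocartesian morphisms are the pushout squares. It is also a cartesian fibration, whose cartesian morphisms are the squares that are invertible on targets. By Corollary \ref{GeissClassification}, the family $(\E_c^{\sharp})_{c\in\cC}$ makes $p$ an ambifibration.

The section $\Phi\colon c\mapsto\id_c$ sends every morphism to a pushout square, so it is a horizontal morphism $\id_{\cC}\rightarrow p$ of $\bbAmbi(\cC^{\dagger})$. However, $\Phi(f)$ is given by $f$ on targets and is thus not cartesian. Hence $\Phi$ is not a vertical morphism and has no companion.
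\end{proof}

\begin{remark}
Over $\cC^{\sharp}$, cartesian lifts of ingressive morphisms are equivalences, so the two double categories of ambifibrations have the same horizontal fragment. This is why the discrepancy is not visible in \cite[Corollary 5.18]{Geiss}, which describes that fragment.
\end{remark}

\end{document}
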